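\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A constant vector for $\mathfrak A$-principal Hopf hypersurfaces in complex quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Loo states that a Hopf hypersurface in the complex quadric $Q^m$, $m\geq3$, is $\mathfrak A$-principal exactly when it is an open part of a tube around a totally geodesic $Q^{m-1}$. We give a short proof from the definitions, valid for all $m\geq2$. From the position vector, the unit normal and the Reeb principal curvature we form a vector in $\mathbb R^{m+2}$, show that it is constant, and read off the equation of the tube.
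\end{abstract}

\section{Introduction}

A real hypersurface with unit normal $N$ in a K\"ahler manifold is a Hopf hypersurface if $JN$ is a principal direction. Such hypersurfaces often turn out to be tubes. In complex projective space, Cecil and Ryan showed that they lie locally on tubes around complex submanifolds, provided the focal map has constant rank (cf.\ \cite{cecil-ryan}).

The complex quadric $Q^m$ carries a circle of conjugations on each tangent space, and a real hypersurface is called $\mathfrak A$-principal if each of its normal vectors is fixed by one of them. Tubes around a totally geodesic $Q^{m-1}$ are both Hopf and $\mathfrak A$-principal (cf.\ \cite{berndt-suh1}). Loo proved the converse for $m\geq3$ and applied it to contact and pseudo-Einstein real hypersurfaces (cf.\ \cite{loo}). Li, Tamaru and Yao later used it in their study of Hopf hypersurfaces with constant principal curvatures (cf.\ \cite{li-tamaru-yao}).

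We know of two proofs of this theorem. Loo finds the principal curvatures from the Codazzi equation and shows that they are constant. He then uses Jacobi fields to produce a totally geodesic focal submanifold, which he identifies by Klein's classification \cite{klein}. Lee and Suh \cite{lee-suh}, also starting from the Codazzi equation, show that the hypersurface is contact with constant mean curvature, so that the classification of Berndt and Suh \cite{berndt-suh2} applies.

A closely related result is due to Georgiou and Guilfoyle. Viewing $Q^m$ as the space of oriented great circles in $S^{m+1}$, they showed that the circles tangent to a convex hypersurface form a Hopf hypersurface precisely when the convex hypersurface is totally umbilical and not totally geodesic (cf.\ \cite{georgiou-guilfoyle}).

The purpose of this paper is to prove Loo's characterization of the tubes directly (cf.\ Theorem~\ref{thm:main}); its applications are not revisited. The points of an $\mathfrak A$-principal hypersurface have unit representatives $z\in\mathbb C^{m+2}$ for which $N$ is a real vector. If the hypersurface is Hopf with Reeb principal curvature $\alpha$, we show that
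\[
p=z+\bar z-\alpha N\in\mathbb R^{m+2}
\]
is constant (cf.\ Lemma~\ref{lem:p}). The identity $z\cdot p=1$ is then the equation of the tube. The proof does not use the curvature tensor of $Q^m$, the Codazzi equation, Jacobi fields or any classification theorem, and no principal curvature other than $\alpha$ appears in it.

Two classical ideas are borrowed. One is to recognize an umbilical hypersurface as a sphere by showing that its centre does not move. The other is that a real-valued CR function on a hypersurface with non-vanishing Levi form is locally constant.

Sect.~2 describes $Q^m$ in terms of unit representatives, and Sect.~3 adapts them to an $\mathfrak A$-principal hypersurface. The vector $p$ is shown to be constant in Sect.~4. In Sect.~5 we write down the tubes and deduce the theorem.

\section{The complex quadrics}

Let $m\geq2$. For $x,y\in\mathbb C^{m+2}$ write $x\cdot y=\sum_jx_jy_j$, so that $\la x,y\ra=\operatorname{Re}(x\cdot\bar y)$ is the Euclidean inner product. The quadric $Q^m\subset\mathbb CP^{m+1}$ is the quotient of
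\begin{align*}
\Sigma&=\{z\in\mathbb C^{m+2}: z\cdot z=0,\ z\cdot\bar z=1\}\\
&=\{(u+iv)/\sqrt2: u,v\in\mathbb R^{m+2}\text{ orthonormal}\}
\end{align*}
by the unit complex numbers. Its metric makes $z\mapsto[z]$ a Riemannian submersion, with vertical space $\mathbb Riz$ and horizontal space
\[
H_z=\{w\in\mathbb C^{m+2}: w\cdot z=w\cdot\bar z=0\}.
\]
Let $P$ be the orthogonal projection of $\mathbb C^{m+2}$ onto $H_z$.

Once a representative $z\in\Sigma$ is chosen, we identify $T_{[z]}Q^m$ with $H_z$. Replacing $z$ by $\lambda z$, $|\lambda|=1$, multiplies the representative of each tangent vector by $\lambda$. The complex structure $J$ is multiplication by $i$. The conjugations, that is, the shape operators of $Q^m$ in $\mathbb CP^{m+1}$ for unit normals, are the maps $w\mapsto\lambda\bar w$ with $|\lambda|=1$ (cf.\ \cite{reckziegel}). A non-zero tangent vector is \emph{$\mathfrak A$-principal} if one of these maps fixes it.

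A \emph{lift} of a submanifold of $Q^m$ is a smooth local choice of representatives $z\in\Sigma$ of its points. It turns vector fields along the submanifold into $\mathbb C^{m+2}$-valued functions. With $\omega:=\la dz,iz\ra$, we have
\begin{align}\label{eqn:dz}
dz(X)=X+\omega(X)iz
\end{align}
for every tangent vector $X$ of the submanifold. We write $\hat\nabla$ for the Levi-Civita connection of $Q^m$.

\begin{lemma}\label{lem:lift}
If $X,Y$ are tangent to the submanifold and $W$ is a section of $TQ^m$ along it, then
\begin{align}
\hat\nabla_XW&=P\,dW(X)-\omega(X)iW,\label{eqn:nabla}\\
d\omega(X,Y)&=2\la JX,Y\ra.\label{eqn:domega}
\end{align}
\end{lemma}

\begin{proof}
Extend $W$ locally to $Q^m$ and let $\tilde W$ be its horizontal lift to $\Sigma$. Since $\tilde W(\lambda z)=\lambda\tilde W(z)$, we have $d\tilde W(iz)=i\tilde W$, and (\ref{eqn:dz}) gives $dW(X)=d\tilde W(X)+\omega(X)iW$. In a Riemannian submersion, the covariant derivative on the base lifts to the horizontal part of the covariant derivative of the horizontal lifts (cf.\ \cite{oneill}). Thus $\hat\nabla_XW=P\,d\tilde W(X)$, which gives (\ref{eqn:nabla}). The definition of $\omega$ gives $d\omega(X,Y)=2\la i\,dz(X),dz(Y)\ra$, and (\ref{eqn:domega}) follows from (\ref{eqn:dz}).
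\end{proof}

\section{$\mathfrak A$-principal real hypersurfaces in $Q^m$}

From now on $M$ is a connected real hypersurface in $Q^m$, with local unit normal $N$ and shape operator $SX=-\hat\nabla_XN$. Put $\xi=-JN$, $\eta=\la\,\cdot\,,\xi\ra$ and $\mathcal D=\ker\eta\subset TM$. The distribution $\mathcal D$ is $J$-invariant and has rank $2m-2>0$. The hypersurface is \emph{Hopf} if $S\xi=\alpha\xi$ for some function $\alpha$, and \emph{$\mathfrak A$-principal} if $N$ is $\mathfrak A$-principal at every point.

We call a lift of $M$ \emph{adapted} if it represents $N$ by a vector in $\mathbb R^{m+2}$. This condition determines $z$ up to sign at each point.

\begin{lemma}\label{lem:adapted}
$M$ is $\mathfrak A$-principal if and only if it has an adapted lift near each point. For an adapted lift and $X$ tangent to $M$,
\begin{align}\label{eqn:adapted}
X\cdot N=-i\eta(X),\qquad \omega(X)=-\la S\xi,X\ra.
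\end{align}
In particular, $S\xi=\alpha\xi$ if and only if $\omega=-\alpha\eta$.
\end{lemma}

\begin{proof}
Suppose $M$ is $\mathfrak A$-principal and take any lift $z$. Then $N=\lambda\bar N$ with $|\lambda|=1$, and $\lambda=N\cdot N$ is smooth. Locally $\lambda=\mu^2$ with $\mu$ smooth, and the lift $\bar\mu z$ represents the normal by $\bar\mu N=\mu\bar N$, which is real. Conversely, a real vector is fixed by $w\mapsto\bar w$.

Now let $N$ be real. The real part of $X\cdot N$ is $\la X,N\ra=0$, and its imaginary part is $\la X,iN\ra=-\eta(X)$. As $dN(X)$ is real too, (\ref{eqn:nabla}) gives
\[
\la S\xi,X\ra=\la SX,\xi\ra=\la\hat\nabla_XN,iN\ra=\la dN(X),iN\ra-\omega(X)=-\omega(X).\qedhere
\]
\end{proof}

\section{$\mathfrak A$-principal Hopf hypersurfaces in $Q^m$}

The next lemma is the main step.

\begin{lemma}\label{lem:p}
Let $M$ be an $\mathfrak A$-principal Hopf hypersurface in $Q^m$, $m\geq2$, with $S\xi=\alpha\xi$, and let $z$ be an adapted lift. Then $\alpha$ vanishes nowhere, and the real vector
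\[
p:=z+\bar z-\alpha N
\]
is locally constant.
\end{lemma}

\begin{proof}
We have $z\cdot p=1$. Differentiating this and using (\ref{eqn:dz}) and Lemma~\ref{lem:adapted}, we get
\[
z\cdot dp(X)=-dz(X)\cdot p=\alpha\,X\cdot N-i\omega(X)=-i(\alpha\eta+\omega)(X)=0.
\]
Since $p$ is real, also $\bar z\cdot dp=0$, so $dp$ takes its values in $H_z$. By (\ref{eqn:dz}), the exterior derivative of the equation $z\cdot dp=0$ reads
\begin{align}\label{eqn:sym}
X\cdot dp(Y)=Y\cdot dp(X),\qquad X,Y\in TM.
\end{align}

Let $X\in\mathcal D$ and put $w=dp(JX)-i\,dp(X)\in H_z$. For each $Y\in TM$, (\ref{eqn:sym}) gives
\[
Y\cdot w=(JX)\cdot dp(Y)-iX\cdot dp(Y)=0.
\]
As $N=i\xi$, the tangent vectors of $M$ span $H_z$ over $\mathbb C$. Hence $Y\cdot w=0$ for all $Y\in H_z$, and the choice $Y=\bar w$ yields $w=0$. But $p$ is real, so the imaginary part of $w$ is $-dp(X)$. Therefore $dp$ vanishes on $\mathcal D$.

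Finally, let $X$ be a local unit vector field in $\mathcal D$ and $Z=[X,JX]$. Both $X$ and $JX$ annihilate $p$, so $dp(Z)=0$. Since $\omega=-\alpha\eta$ vanishes on $\mathcal D$, (\ref{eqn:domega}) gives
\[
\alpha\,\eta(Z)=-\omega(Z)=d\omega(X,JX)=2.
\]
Thus $\alpha\neq0$ and $TM=\mathcal D\oplus\mathbb RZ$, and so $dp=0$.
\end{proof}

\section{Tubes around $Q^{m-1}$ in $Q^m$}

For a unit vector $e\in\mathbb R^{m+2}$, let
\[
Q_e=\{[z]\in Q^m: z\cdot e=0\}.
\]
This is the fixed point set of the isometry of $Q^m$ induced by reflection in $e^\perp$, so it is totally geodesic. The $Q_e$ are the images of the standard $Q^{m-1}\subset Q^m$ under $SO_{m+2}$, and they are what is meant by a \emph{totally geodesic $Q^{m-1}$}. For $0<r<\pi/(2\sqrt2)$, the \emph{tube} of radius $r$ around $Q_e$ consists of the endpoints of the geodesics of length $r$ that leave $Q_e$ orthogonally.

The following properties of the tubes are known (cf.\ \cite{berndt-suh1}). We include a direct proof.

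\begin{theorem}\label{thm:tube}
Let $0<r<\pi/(2\sqrt2)$ and $s=\sin(\sqrt2r)/\sqrt2$. The tube of radius $r$ around $Q_e$ is
\[
M_r(e)=\{[z]: z\in\Sigma,\ |z\cdot e|=s\}.
\]
It is an $\mathfrak A$-principal Hopf hypersurface.
\end{theorem}

\begin{proof}
Put $c=\cos(\sqrt2r)>0$. The normal space of $Q_e$ is $\mathbb Ce$. So each unit normal vector is represented by $e$ at a suitable representative $(x+iv)/\sqrt2$ of its base point, where $x,v,e$ are orthonormal. The curve
\[
z(t)=\big(\cos(\sqrt2t)\,x+\sin(\sqrt2t)\,e+iv\big)/\sqrt2
\]
in $\Sigma$ is horizontal, with $\dot z(0)=e$ and $P\ddot z=-P(z+\bar z)=0$. By (\ref{eqn:nabla}), $[z(t)]$ is the corresponding normal geodesic, and $z(r)\cdot e=s$. Conversely, a point of $M_r(e)$ has a unique representative $z=(u+iv)/\sqrt2$ with $z\cdot e=s$. Then $x=(u-\sin(\sqrt2r)e)/c$, $v$ and $e$ are orthonormal, and $z=z(r)$. Hence the tube is $M_r(e)$.

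For this representative, $Pe=e-s(z+\bar z)$ is a real vector of length $c$, and the differential of the function $[z]\mapsto|z\cdot e|$ is $W\mapsto\operatorname{Re}(W\cdot e)=\la W,Pe\ra$. So $M_r(e)$ is a regular level set with real unit normal $N=-Pe/c$, and the condition $z\cdot e=s$ defines an adapted lift. Differentiating this condition along $M_r(e)$ gives, by (\ref{eqn:dz}) and (\ref{eqn:adapted}),
\[
0=X\cdot Pe+is\,\omega(X)=i(c\,\eta+s\,\omega)(X).
\]
By Lemma~\ref{lem:adapted}, $M_r(e)$ is $\mathfrak A$-principal and Hopf, with $\alpha=c/s=\sqrt2\cot(\sqrt2r)$.
\end{proof}

We can now prove Loo's theorem.

\begin{theorem}\label{thm:main}
For a connected real hypersurface $M$ in $Q^m$, $m\geq2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is Hopf and $\mathfrak A$-principal;
\item[(b)] $M$ is open in some tube around a totally geodesic $Q^{m-1}$.
\end{enumerate}
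\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tube}, (b) implies (a). Assume (a). The vector $p$ of Lemma~\ref{lem:p} is unchanged when the unit normal is reversed, because $\alpha$ changes sign with it. When $z$ is replaced by $-z$, the representative of the normal changes sign and $\alpha$ does not, so $p$ becomes $-p$. Hence the pair $\{p,-p\}$ is defined on all of $M$. It is locally constant by Lemma~\ref{lem:p}, and so constant.

Fix one of these two vectors as $p$ and put $e=p/|p|$. Since $|z\cdot p|=1$ and $|p|^2=2+\alpha^2>2$, every point $[z]$ of $M$ satisfies
\[
|z\cdot e|=\frac1{|p|}=\frac{\sin(\sqrt2r)}{\sqrt2}
\]
for one fixed $r$ with $0<r<\pi/(2\sqrt2)$. Thus $M$ lies in the tube $M_r(e)$, and it is open there because both have dimension $2m-1$.
\end{proof}

\begin{remark}
For $z=(u+iv)/\sqrt2$, the equation $z\cdot e=s$ says that the great circle through $u$ and $v$ is tangent at $u$ to the small sphere $\{y\in S^{m+1}:y\cdot e=\sin(\sqrt2r)\}$. So the tubes are the Hopf hypersurfaces found in \cite{georgiou-guilfoyle}, and $p$ points to the centre of the umbilical hypersurface considered there.
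\end{remark}

\begin{remark}
The case $m=2$ is excluded in \cite{lee-suh,loo}. There $Q^2$ is a product of two spheres, and the statement falls within the classification of Hopf hypersurfaces with constant product angle function in \cite{gao-hu-ma-yao}.
\end{remark}

\end{document}
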